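\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\textcircled{\scriptsize #1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\newcommand{\problembox}[3]{\begin{center}\fbox{\begin{minipage}{.93\textwidth}
\textsc{#1} parameterized by $k$\\[2pt]
\begin{tabular}{@{}lp{.8\textwidth}@{}}\emph{Input:}&#2\\ \emph{Problem:}&#3\end{tabular}
\end{minipage}}\end{center}}

\begin{document}

\title{Breaking the $4^k$ Barrier for Long Cycles and Exact Detours\\ in Digraphs by Guided Color Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A directed path on $k$ vertices can be found in time $\OO^*(2^k)$, but the best known bound for two closely related problems has been $\OO^*(4^k)$. We improve on it for both. \textsc{Long Directed Cycle} asks whether a digraph has a cycle of length at least $k$. We solve it by a randomized polynomial-space algorithm in time $\OO^*(3.9996^k)$. \textsc{Exact Detour} asks whether a digraph has an $(s,t)$-path of length exactly $\dist(s,t)+k$. We solve it deterministically in time $\OO^*((2+\eps)^k)$ for every fixed $\eps>0$. For digraphs, and up to the $\eps$, this answers the question of Akmal, Vassilevska Williams, Williams and Xu whether detours can be found as quickly as $k$-paths. Both algorithms sieve a polynomial with the help of a coloring guide obtained by breadth-first search. To obtain the guide for cycles, we prove a structure theorem for a shortest cycle among those of length at least $k$.
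\end{abstract}

\section{Introduction}\label{sec:intro}

We use color coding with a guide to speed up the search for long cycles and for detours in digraphs. We begin with the techniques on which our algorithms rest, and with a related one.

Color coding is due to Alon, Yuster and Zwick~\cite{AYZ}. Its algebraic successors, developed by Koutis~\cite{Koutis} and Williams~\cite{Williams}, find a directed path on $k$ vertices in randomized time\footnote{The notation $\OO^*$ suppresses polynomial factors. The input digraph has $n$ vertices.} $\OO^*(2^k)$ by testing a polynomial for a monomial with $k$ distinct variables. Nederlof~\cite{Nederlof} obtained deterministic time $\OO^*(2^{k+o(k)})$. Undirected graphs admit faster algorithms~\cite{BHKK,EKW}. A recent preprint~\cite{AfterETH} even gives subexponential ones, together with evidence that none exists for directed paths. In digraphs, then, the base of the exponential remains the quantity of interest.

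Gutin, Reidl, Wahlstr\"om and Zehavi~\cite{GRWZ} added a further ingredient to the color coding of polynomials. Before coloring the variables, they compute a \emph{coloring guide}: a partition of the variables that tells part of a solution apart in advance. Their guide comes from a maximum matching, and it speeds up the search for out-branchings with many internal vertices.

We borrow their term for loosely similar partitions, which we use for two problems in which a solution has about $2k$ relevant vertices, so that keeping them all distinct costs $4^k$. Our guides come from breadth-first search, and we use them as follows.
\begin{itemize}
\item Partition the vertices of the digraph so that a solution crosses between the parts only a few times.
\item Enumerate the crossings.
\item Sieve each part separately, so that the costs of the parts add instead of multiplying.
\end{itemize}
Most of the work lies in showing that such a partition exists, or that the instance is easy for another reason.

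\paragraph{Long Directed Cycle}
Our main result concerns the following problem.

\problembox{Long Directed Cycle (LDC)}{A digraph $G$ and an integer $k$}{Does $G$ have a cycle of length at least $k$?}

Gabow and Nie~\cite{GN} showed that LDC is fixed-parameter tractable, and Fomin et al.~\cite{FLPS} gave a single-exponential algorithm. In 2016, Zehavi~\cite{Zehavi} obtained randomized time $\OO^*(4^k)$. To our knowledge this bound has not been improved since; see Table~\ref{tab}.

Her algorithm meets the bound $4^k$ twice. It first looks for cycles of each length from $k$ to $2k$. If there are none, it uses a random $2$-coloring to separate $k$ consecutive vertices of a solution from $k$ neighboring ones. A faster algorithm for $k$-paths would therefore not suffice to improve it.

\begin{theorem}\label{thm:ldc}
\textsc{Long Directed Cycle} has a randomized polynomial-space algorithm with running time $\OO^*(3.9996^k)$.
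\end{theorem}

The gain is small, and we have not optimized it. The proof shows that the two bottlenecks cannot both be tight. If the random coloring succeeds with probability only about $4^{-k}$, then almost every vertex of a shortest solution is entered by a short path from about $k$ steps further along the cycle. This forces the cycle to have length about $2k$ and to resemble a M\"obius ladder. We then show that such a cycle has a good coloring guide.

\paragraph{Exact Detour}
The second problem was introduced by Bez\'akov\'a, Curticapean, Dell and Fomin~\cite{BCDF}.

\problembox{Exact Detour}{A digraph $G$, vertices $s$ and $t$, and an integer $k$}{Does $G$ have an $(s,t)$-path of length exactly $\dist(s,t)+k$?}

They reduced it to finding paths of length about $2k$, which takes time $\OO^*(4^k)$. Akmal et al.~\cite{AVWX} improved the bounds for undirected graphs and asked whether the problem can be solved as quickly as $k$-\textsc{Path}.

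\begin{theorem}\label{thm:detour}
For every fixed $\eps\in(0,\frac12]$, \textsc{Exact Detour} on digraphs can be solved
\begin{itemize}
\item[(i)] by a randomized algorithm in time $2^k\,(2+k/\log n)^{\OO(\log n)}$;
\item[(ii)] deterministically in time $(2+\eps)^k\,n^{\OO(\log(1/\eps))}$;
\item[(iii)] by a randomized algorithm in time $(2+\eps)^k\,n^{\OO(1/\eps)}$ and space $n^{\OO(1/\eps)}$.
\end{itemize}
\end{theorem}

Adding the arc $st$ turns the search for an $(s,t)$-path of length $k+1$ into an instance of \textsc{Exact Detour}. Hence a base below $2$ would improve on Williams's bound for directed paths. The dynamic program over distance layers is from~\cite{BCDF}, where the path is cut only at layers that it visits once. We also cut at layers that it visits many times, and we charge the cost of such a cut to the part of the detour that it leaves outside.

\begin{table}[t]
\centering
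\begin{tabular}{llll}
\toprule
Problem & Reference & Det./Rand. & Time $\OO^*(\cdot)$\\
\midrule
LDC & Gabow and Nie~\cite{GN} & det & $k^{\OO(k)}$\\
 & Fomin et al.~\cite{FLPS} & det & $6.75^{k+o(k)}$\\
 & Zehavi~\cite{Zehavi} & rand & $4^k$\\
 & Fomin et al.~\cite{FLPSZ} & det & $4.884^k$\\
 & \cite{Zehavi} with \cite{Nederlof} & det & $4^{k+o(k)}$\\
 & Theorem~\ref{thm:ldc} & rand & $3.9996^k$\\
\midrule
\textsc{Exact Detour} & Bez\'akov\'a et al.~\cite{BCDF} & rand & $4^k$\\
 & \cite{BCDF} with \cite{Tsur} & det & $6.523^k$\\
 & \cite{BCDF} with \cite{Nederlof} & det & $4^{k+o(k)}$\\
 & Theorem~\ref{thm:detour} & det & $(2+\eps)^k$\\
\bottomrule
\end{tabular}
\caption{Algorithms for the two problems on digraphs.}\label{tab}
\end{table}

\medskip
Section~\ref{sec:prelim} collects the tools we cite, and Section~\ref{sec:approach} describes the approach. Sections~\ref{sec:ldc} and~\ref{sec:detour} prove the two theorems. The structural proposition behind Theorem~\ref{thm:ldc} is proved in Section~\ref{sec:prop}. Section~\ref{sec:discussion} lists open problems.

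\section{Preliminaries}\label{sec:prelim}

Digraphs have no loops. Paths and cycles are directed and simple, and their \emph{length} is their number of arcs. We write $P[x,y]$ for the subpath of $P$ from $x$ to $y$, and $[a,b]$ for an interval of integers. Logarithms are binary. Our randomized algorithms never accept a no-instance and accept a yes-instance with constant probability. A \emph{uniformly random} vertex set contains each vertex independently with probability $1/2$.

\paragraph{Correlation}
An event depending on a uniformly random set $X$ is \emph{increasing} if adding elements to $X$ preserves it. Harris's inequality~\cite{Harris} states that increasing events $E_1,\dots,E_k$ satisfy $\Pr[\bigcap_j E_j]\ge\prod_j\Pr[E_j]$.

\paragraph{Dynamic representative sets}
The following result is used only for Theorem~\ref{thm:detour}(ii).

\begin{theorem}[Nederlof~\cite{Nederlof}]\label{thm:ned}
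Given $n$ and $d$, one can deterministically maintain representations of families $\mathcal F$ of subsets of $[1,n]$ under unions and under the operation $\mathcal F\mapsto\{A\cup\{v\}:A\in\mathcal F,\ v\notin A\}$. For a set $B$, one can ask whether $\mathcal F$ has a member of size at most $d-|B|$ disjoint from $B$. The preprocessing, each operation and each query take time $\OO^*(2^{d+o(d)})$.
\end{theorem}

\section{Our Approach}\label{sec:approach}

Like~\cite{GRWZ}, we present our approach in four steps.

\begin{itemize}
\item[\step1] \textbf{The polynomial.} Encode systems of walks as monomials, with one variable per vertex. The systems of disjoint paths are then the monomials without a repeated variable.
\item[\step2] \textbf{The coloring.} If a small part of the solution would spoil distances in $G$, set it aside by a biased random coloring.
\item[\step3] \textbf{The guide.} Partition the remaining vertices by breadth-first search, and enumerate the vertices at which the solution passes from one part to another.
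\item[\step4] \textbf{The sieve.} Apply inclusion--exclusion to each part separately.
\end{itemize}

Steps~\step1 and~\step4 are the same for both problems. A \emph{$d$-program} is an acyclic digraph $H$ with a source and a sink, in which some nodes are labeled by vertices of $G$ and every source--sink path has exactly $d$ labeled nodes. A \emph{witness} is a source--sink path whose labels are distinct. The next lemma is known~\cite{Koutis,Williams,BHKK,Nederlof}; we recall the proof.

\begin{lemma}\label{lem:sieve}
Whether a $d$-program has a witness can be decided in randomized time $\OO^*(2^d)$ and polynomial space, and deterministically in time $\OO^*(2^{d+o(d)})$.
\end{lemma}

\begin{proof}
Give each arc of $H$ its own variable, and let $w(\pi)$ be the product of these variables along a source--sink path $\pi$. Let $v_1(\pi),\dots,v_d(\pi)$ be the labels of $\pi$. The polynomial $F=\sum_\pi w(\pi)\prod_i x_{v_i(\pi)}$ can be evaluated in polynomial time.

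Work in characteristic two and substitute $x_v=\sum_{j=1}^d z_{v,j}y_j$. By inclusion--exclusion, the coefficient of $y_1\cdots y_d$ is the sum of the values of $F$ over $y\in\{0,1\}^d$. As permanents and determinants agree, this coefficient is
\[
\sum_\pi w(\pi)\det\big(z_{v_i(\pi),j}\big)_{i,j}.
\]
The monomials $w(\pi)$ are distinct, so this is a nonzero polynomial exactly when there is a witness. We evaluate it at a random point of a sufficiently large field.

For the deterministic bound, process $H$ in topological order. At each node, use Theorem~\ref{thm:ned} to maintain the label sets of the paths from the source that have distinct labels. Query the sink with $B=\emptyset$.
\end{proof}

\begin{corollary}\label{cor:link}
Given vertices $s_i,t_i$ and positive integers $d_i$ for $i\in[1,p]$, one can decide in randomized time $\OO^*(2^{d_1+\dots+d_p})$ and polynomial space whether there are pairwise disjoint $(s_i,t_i)$-paths with $d_i$ vertices each.
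\end{corollary}

\begin{proof}
The $(s_i,t_i)$-walks with $d_i$ vertices form a program with $d_i$ levels, each a copy of a subset of $V(G)$. Connect these programs in series.
\end{proof}

We also need the earlier $\OO^*(4^k)$ algorithm, which we will run with a small parameter. It is an instance of random separation~\cite{CCC}.

\begin{lemma}[\cite{Zehavi,FLPSZ}]\label{lem:old}
One can decide in randomized time $\OO^*(4^q)$ and polynomial space whether a digraph has an $(s,t)$-path of length at least $q$.
\end{lemma}

\begin{proof}
Let $P$ be a shortest such path. Lengths up to $2q+1$ are handled by Corollary~\ref{cor:link}, so suppose that $P$ is longer. With probability $4^{-q-1}$, a uniformly random set $X$ contains the last $q+1$ vertices of $P$ and none of the first $q+1$. Let $v$ be vertex number $q+1$ of $P$, and let $Q$ be a shortest $(s,v)$-path in $G-X$.

Let $z$ be the last vertex of $P$ that lies on $Q$. Then $Q[s,z]\,P[z,t]$ is a path, and its length is at least $q$ because $z\notin X$. The minimality of $P$ forces $z=v$ and forces $Q$ to have length $q$. So it suffices to try every $v$, and to accept if $Q$ has length $q$ and $t$ is reachable from $v$ without using the rest of $Q$.
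\end{proof}

\section{Long Directed Cycle}\label{sec:ldc}

We may assume $k\ge5600$, since smaller $k$ are handled by Lemma~\ref{lem:old}. Put
\[
u=\lfloor k/400\rfloor\qquad\text{and}\qquad q=\lfloor u/14\rfloor\ge1 .
\]
For the analysis, suppose that $(G,k)$ is a yes-instance. Fix a shortest cycle $C$ among those of length at least $k$, and let $L$ be its length. Thus
\begin{equation}\label{eq:gap}
\text{$G$ has no cycle whose length lies in $[k,L-1]$.}
\end{equation}
We number the vertices along $C$ by integers, called \emph{positions}. Positions that are congruent modulo $L$ name the same vertex. We write $C[a,b]$ for the part of $C$ with positions in $[a,b]$.

An \emph{ear} is a path between two distinct vertices of $C$ whose internal vertices lie outside $C$. It may be a single arc. We write $e\colon x\to y$ for an ear from $x$ to $y$, choosing the positions so that $y<x<y+L$, and call $x-y$ its \emph{span}. The ear and $C[y,x]$ form a cycle, whose length we denote by $\gamma(e)$. By~\eqref{eq:gap}, every ear is of one of two kinds:
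\begin{itemize}
\item $e$ is a \emph{back ear} if $\gamma(e)<k$;
\item $e$ is \emph{slow} if $\gamma(e)\ge L$, that is, if it is at least as long as $C[x,y+L]$.
\end{itemize}

Let $X$ be a uniformly random vertex set. Define $\rho(y,j)$ as the probability that some back ear of span at least $j$ ends in $y$ and has no internal vertex in $X$. The \emph{deficiency} of a position $w$ is
\[
\df(w)=\sum_{j=1}^{k}\big(1-\rho(w-j,j)\big).
\]
It is the expected number of positions among the $k$ before $w$ that are not entered by a surviving back ear jumping over $w$.

When $L$ is close to $2k$, we also divide $C$ into four sectors. Set
\[
c_1=0,\quad c_2=\lfloor k/2\rfloor,\quad c_3=k,\quad c_4=k+\lfloor k/2\rfloor,\quad c_{i+4}=c_i+L .
\]
The \emph{sectors} are $T_i=C[c_i+8u,\,c_{i+1}-8u]$. They are separated by the \emph{bands} $B_i=C[c_i-8u+1,\,c_i+8u-1]$. The following dichotomy is proved in Section~\ref{sec:prop}.

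\begin{proposition}\label{prop:structure}
If $L>2k-u$, then at least one of the following holds.
\begin{itemize}
\item[(a)] Some position $w$ has $\df(w)\ge u/7$.
\item[(b)] We have $L<2k+6u$, and there is a set $S$ of at most $4u$ vertices outside $C$ such that $G-S$ has no ear of length at most $8u$ from $T_1\cup T_3$ to $T_2\cup T_4$.
\end{itemize}
\end{proposition}

In case (a), random separation succeeds more often than the usual analysis shows.

\begin{lemma}\label{lem:A}
There is a randomized polynomial-space algorithm with running time $\OO^*(2^{2k-u/14})$ that accepts only yes-instances, and that accepts with constant probability if $L>2k-q$ and (a) holds.
\end{lemma}

\begin{proof}
Let $m=k-q$. In one trial, choose a uniformly random set $X$. For all $s,t\notin X$, compute a shortest $(s,t)$-path $Q$ in $G-X$. If $Q$ has length $m$, delete its internal vertices from $G$ and use Lemma~\ref{lem:old} to look for a $(t,s)$-path of length at least $q$. Accept if one is found. The two paths then form a cycle of length at least $k$.

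Let $\df(w)\ge u/7$, and let $E_0$ be the event that $X$ is disjoint from $C[w,w+m]$. For $j\in[1,k]$, let $E_j$ be the event that $w-j\in X$, or that every back ear of span at least $j$ ending in $w-j$ has an internal vertex in $X$. The events $E_1,\dots,E_k$ are increasing. They depend only on vertices outside $C[w,w+m]$, since $L\ge m+k+1$. Writing $\rho=\rho(w-j,j)$ and using $1+x\ge2^x$ on $0\le x\le1$, we have
\[
\Pr[E_j]=1-\rho/2\ge \tfrac12\cdot 2^{1-\rho}.
\]
By Harris's inequality, $E_0,\dots,E_k$ all hold with probability at least
\[
2^{-m-1}\cdot2^{-k}\cdot2^{\df(w)}\ge 2^{-(2k-q-u/7)-1}.
\]

Suppose that they do, and consider $s=w$ and $t=w+m$. The path $Q$ has length at most $m$. Split it into ears and track a position along it. Start at $w$. Subtract the span for a back ear, and add $L$ minus the span for a slow ear. The tracked position always names the current vertex of $Q$.

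A slow ear adds at most its length, so the position never exceeds $w+m$. Nor does it drop below $w$. Indeed, the first drop would be along a back ear in $G-X$ that ends in some $w-j$ with $j\in[1,k]$ and has span at least $j$, contrary to $E_j$.

Hence $Q$ meets $C$ only in $C[w,w+m]$, and the final position is $w+m$. So $Q$ has length exactly $m$. The path $C[w+m,w+L]$ avoids the internal vertices of $Q$ and has length at least $q$, so the trial accepts with constant probability.

We run $\OO(2^{2k-q-u/7})$ trials, each in time $\OO^*(4^q)$. The bound follows from $q\le u/14$.
\end{proof}

In case (b), we obtain a coloring guide.

\begin{lemma}\label{lem:B}
There is a randomized polynomial-space algorithm with running time $\OO^*(2^{1.87k})$ that accepts only yes-instances, and that accepts with constant probability if $L>2k-u$ and (b) holds.
\end{lemma}

\begin{proof}
We try all values of $L$ with $2k-u<L<2k+6u$. The value of $L$ determines the sizes of the bands and sectors. The bands have fewer than $64u$ vertices in total, and each of $T_1\cup T_3$ and $T_2\cup T_4$ has at most $k$ vertices.

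\smallskip\noindent\step1:
We look for eight disjoint paths with the sizes of $B_1,T_1,\dots,B_4,T_4$, with an arc from the end of each to the start of the next, cyclically. We try all choices of their $16$ end-vertices for which these arcs exist.

\smallskip\noindent\step2:
Put each vertex into a set $X$ independently with probability $1/12$. Call $X$ \emph{successful} if it contains $S$ and the bands, and is disjoint from the sectors. This has probability at least
\[
12^{-68u}\,(11/12)^{2k}\ge2^{-0.87k}.
\]

\smallskip\noindent\step3:
For each set $Y\subseteq V(G)\setminus X$ of at most $54$ vertices, let $W$ be the set of vertices reachable from $Y$ in $G-X$ by a path of length at most $8u$. The guide is the partition of $V(G)$ into $X$, $W$ and the remaining set $W'$.

Suppose that $X$ is successful. Let $Y$ consist of every $(8u)$-th vertex of $T_1$ and of $T_3$, beginning with the first. Then $|Y|\le54$, because each of the two sectors has at most $k/2$ vertices and $u\ge k/431$. Clearly $T_1\cup T_3\subseteq W$.

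A path in $G-X$ from $Y$ to $T_2\cup T_4$ avoids the bands and $S$. It therefore contains an ear of $G-S$ from $T_1\cup T_3$ to $T_2\cup T_4$, and by (b) it is longer than $8u$. Hence $T_2\cup T_4\subseteq W'$.

\smallskip\noindent\step4:
Apply Corollary~\ref{cor:link} three times: to the four bands in $G[X]$, to the first and third sectors in $G[W]$, and to the second and fourth sectors in $G[W']$. Accept if all three calls succeed. The three vertex sets are disjoint, so the paths then form a cycle of length $L\ge k$.

\smallskip
Each call takes time $\OO^*(2^k)$. There are polynomially many choices for each $X$, and we try $\OO(2^{0.87k})$ sets $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldc}]
Use Corollary~\ref{cor:link} to look for cycles of each length from $k$ to $2k-q$, in time $\OO^*(2^{2k-q})$. Then run the algorithms of Lemmas~\ref{lem:A} and~\ref{lem:B}. By Proposition~\ref{prop:structure}, one of the three accepts a yes-instance with constant probability. The total time is $\OO^*(2^{(2-1/5600)k})$, and $2^{2-1/5600}<3.9996$.
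\end{proof}

\section{Exact Detour}\label{sec:detour}

Here the guide is the partition into distance layers, and Step~\step2 is not needed. We may assume that $k\le n$ and that all vertices are reachable from $s$. Let $V_0,\dots,V_h$ be the layers, where $V_j$ consists of the vertices at distance $j$ from $s$, and let $V_{h+1}=\emptyset$. Put $D=\dist(s,t)$ and $U_j=V_0\cup\dots\cup V_{j-1}$ for $j\in[0,h+1]$. An arc that leaves $U_j$ ends in $V_j$.

A \emph{$j$-signature} is a sequence $\sigma=((a_1,b_1),\dots,(a_p,b_p))$ of pairs of vertices of $U_j$. We write $|\sigma|=p$. A triple $(j,\sigma,m)$ is \emph{realizable} if $G[U_j]$ has pairwise disjoint $(a_i,b_i)$-paths with $m$ vertices in total. The triple $(0,\emptyset,0)$ is realizable, and we must decide whether $(h+1,((s,t)),D+k+1)$ is.

Let $j<j'$, let $\sigma$ be a $j$-signature, and let $\sigma'=((a'_1,b'_1),\dots,(a'_{p'},b'_{p'}))$ be a $j'$-signature. An \emph{item} is either a pair $(a_i,b_i)$ of $\sigma$, with entry $a_i$ and exit $b_i$, or a vertex of $U_{j'}\setminus U_j$, which is its own entry and exit. A \emph{chain} is a nonempty sequence of items with an arc of $G$ from the exit of each item to the entry of the next.

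A \emph{$d$-extension} of $\sigma$ to $\sigma'$ is a sequence of $p'$ chains, the $\ell$-th leading from $a'_\ell$ to $b'_\ell$, whose concatenation consists of
\begin{itemize}
\item the pairs of $\sigma$, each once and in their given order, and
\item exactly $d$ further items, which are distinct vertices.
\end{itemize}

\begin{lemma}\label{lem:ext}
If $(j,\sigma,m)$ is realizable and $\sigma$ has a $d$-extension to $\sigma'$, then $(j',\sigma',m+d)$ is realizable. The existence of a $d$-extension can be tested within the bounds of Lemma~\ref{lem:sieve}.
\end{lemma}

\begin{proof}
For the first claim, replace each pair by its path. These paths lie in $U_j$ and so avoid the other items.

For the second, build a $d$-program whose nodes record the current item, the index of the current chain, and the numbers of pairs and of vertices used so far. Its arcs either continue the current chain, or end it at $b'_\ell$ and start the next at $a'_{\ell+1}$. Only the next unused pair of $\sigma$ may be entered. Label a node by its item if that item is a vertex. The program is acyclic and has polynomial size, and its witnesses are the $d$-extensions.
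\end{proof}

Now fix a solution $P$. Let $\sigma_j$ list the ends of the maximal subpaths of $P$ inside $U_j$, in their order along $P$, and let $m_j=|V(P)\cap U_j|$. For all $j<j'$, the path $P$ provides an $(m_{j'}-m_j)$-extension of $\sigma_j$ to $\sigma_{j'}$.

The path $P$ meets each of $V_0,\dots,V_D$. Define the \emph{surplus} $e_j$ to be $|V(P)\cap V_j|-1$ for $j\le D$, and $|V(P)\cap V_j|$ for $j>D$. Then
\begin{equation}\label{eq:surplus}
e_j\ge0,\qquad e_0=e_{h+1}=0,\qquad \sum_j e_j=k,\qquad |\sigma_j|\le e_j+1 .
\end{equation}
For the last inequality, note that every maximal subpath in $U_j$ either ends in $t$ or is followed on $P$ by its own vertex of $V_j$. The former happens only if $j>D$.

\begin{lemma}\label{lem:cuts}
For every $K\ge1$ there are indices $0=j_0<\dots<j_r=h+1$ such that any two consecutive ones $j<j'$ satisfy
\[
K\big(|\sigma_j|+|\sigma_{j'}|\big)+(m_{j'}-m_j)\;\le\;\Lambda:=k+4K+1+2K\log(1+k/K).
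\]
\end{lemma}

\begin{proof}
Put $E^-_j=\sum_{i<j}e_i$ and $E^+_j=\sum_{i>j}e_i$. Call $j$ \emph{cheap} if
\[
Ke_j\le K+\min(E^-_j,E^+_j).
\]
We take all cheap indices. They include $0$ and $h+1$.

If $Ke_j>K+E^-_j$, then $K+E^-_{j+1}>(1+1/K)(K+E^-_j)$. The sequence $K+E^-_j$ is nondecreasing and lies between $K$ and $K+k$. Since $\log(1+1/K)\ge1/K$, at most $K\log(1+k/K)$ indices fail in this way. The same holds for $E^+$. So consecutive cheap indices satisfy $j'-j\le1+2K\log(1+k/K)$.

By~\eqref{eq:surplus} and cheapness,
\begin{align*}
K\big(|\sigma_j|+|\sigma_{j'}|\big)&\le4K+E^-_j+E^+_{j'},\\
m_{j'}-m_j&\le(j'-j)+k-E^-_j-E^+_{j'}.
\end{align*}
Adding these inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detour}]
Take $K=2\lceil\log n\rceil$. Starting from $(0,\emptyset,0)$, mark triples in order of increasing $j$ by means of Lemma~\ref{lem:ext}, testing only the $d$-extensions with $K(|\sigma|+|\sigma'|)+d\le\Lambda$. Every marked triple is realizable. By Lemma~\ref{lem:cuts}, the target triple is marked in a yes-instance. In the randomized case we repeat each test $\OO(\log n)$ times, so that the at most $h+1$ tests needed for $P$ all succeed with constant probability.

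For given $j,j'$ and given sizes $p,p'$, there are at most $n^{2(p+p')}\le2^{K(p+p')}$ pairs of signatures. The randomized algorithm therefore takes time
\[
\OO^*(2^\Lambda)=2^k\,n^{\OO(1)}\,(1+k/K)^{2K},
\]
which is (i).

For fixed $\delta\in(0,1)$, the deterministic algorithm takes time $\OO^*(2^{(1+\delta)\Lambda})$. Since $1+x\le\delta^{-1}e^{\delta x}$ for $x\ge0$, we have $(1+k/K)^{2K}\le\delta^{-2K}e^{2\delta k}$. Taking $\delta$ to be a small constant multiple of $\eps$ gives (ii).

For (iii), cut instead at all indices $j$ with $e_j\le1/\delta$. At most $\delta k$ indices are omitted. By~\eqref{eq:surplus}, it suffices to use signatures with at most $1/\delta+1$ pairs and extensions with $d\le(1+\delta)k+1$. There are $n^{\OO(1/\delta)}$ such triples and tests, and each test runs in time $\OO^*(2^{(1+\delta)k})$ and polynomial space.
\end{proof}

\section{Proof of Proposition~\ref{prop:structure}}\label{sec:prop}

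We return to the notation of Section~\ref{sec:ldc}. Assume throughout that $L>2k-u$ and that (a) fails. We derive (b).

Call a back ear \emph{long} if its span is at least $k-u$. A long ear $e$ has length less than $u$ and satisfies $k-u<\gamma(e)<k$. Put $\rho(y)=\rho(y,k-u)$. For any integer $z$ and any $y\in[z,z+u-1]$, we have $\rho(y,z+k-y)\le\rho(y)$. Hence
\begin{equation}\label{eq:dense}
\sum_{y=z}^{z+u-1}\big(1-\rho(y)\big)\le\df(z+k)<u/7 .
\end{equation}
In particular, a long ear ends in every interval of $u$ positions.

We need two ways of combining ears. Ears are \emph{independent} if no two of them share an internal vertex.

\begin{lemma}\label{lem:merge}
Let $e\colon x\to y$ and $e'\colon x'\to y'$ be long ears that share an internal vertex, and suppose that $0<x'-y\le L-2u$. Then there is a back ear $x'\to y$ whose internal vertices lie on $e$ or $e'$. In particular, $x'-y<k$.
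\end{lemma}

\begin{proof}
Follow $e'$ to a common internal vertex and then follow $e$. This walk contains an ear $x'\to y$ of length less than $2u$. It is too short to be slow.
\end{proof}

\begin{lemma}\label{lem:zigzag}
Let $e_i\colon x_i\to y_i$, for $i\in[1,j]$, be independent ears, where $j\ge3$. Extend the indices by $x_{i+j}=x_i+L$ and $y_{i+j}=y_i+L$. If $y_{i+1}\le x_i<y_{i+2}$ for all $i$, then $G$ has a cycle of length $\sum_{i=1}^j\gamma(e_i)-L$.
\end{lemma}

\begin{proof}
The $j$ paths $C[y_{i+1},x_i]$ are pairwise disjoint. The ear $e_i$ leads from the end of $C[y_{i+1},x_i]$ to the start of $C[y_i,x_{i-1}]$. So the paths and ears form a single cycle. The paths have total length $\sum_i(x_i-y_i)-L$.
\end{proof}

We can now bound the length of $C$.

\begin{lemma}\label{lem:short}
$L<2k+6u$.
\end{lemma}

\begin{proof}
Suppose that $L\ge2k+6u$. Let $j=\lfloor2L/(k+2u)\rfloor\ge4$ and $\tau=L/j$. Then
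\[
\tfrac12(k+2u)\le\tau\le\tfrac58(k+2u)\le\tfrac23(k-u).
\]
Put $w_i=\lfloor i\tau\rfloor$. For $i\in[1,j]$ choose a long ear $e_i\colon x_i\to y_i$ with $y_i\in[w_i,w_i+u-1]$, and extend the indices as in Lemma~\ref{lem:zigzag}. Then $w_i+k-u\le x_i\le w_i+k+u-3$. Consequently
\[
y_{i+1}\le w_i+\tau+u\le x_i<w_i+2\tau-1\le y_{i+2}.
\]

Any two of the ears can be written as $e_i,e_{i'}$ with $0<i'-i\le j/2$. Then
\[
k\le k+\tau-2u\le x_{i'}-y_i\le L/2+k+u\le L-2u .
\]
By Lemma~\ref{lem:merge}, the ears are independent.

Lemma~\ref{lem:zigzag} gives a cycle whose length is less than $jk-L\le L$ and at least $j(k-u)-L\ge L/2\ge k$. This contradicts~\eqref{eq:gap}.
\end{proof}

Thus long ears join nearly opposite points of $C$, like the rungs of a M\"obius ladder. We next find two rungs that cross, close to any prescribed place. This is the only step that uses the full strength of~\eqref{eq:dense}.

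\begin{lemma}\label{lem:switch}
For every integer $z$ there are independent long ears $x\to y$ and $x'\to y'$ with
\[
y<x<y'<x'<y+L,
\]
such that $y$ and $x'-L$ differ from $z$ by less than $8u$, and $x$ and $y'$ differ from $z+k$ by less than $8u$.
\end{lemma}

\begin{proof}
Let $J_0=[z,z+6u-1]$ and $J_1=[z+k-u,z+k+6u-1]$. Color the vertices outside $C$ red or blue, uniformly at random. An ear is red (blue) if all its internal vertices are red (blue). A position of $J_0$ is \emph{good} if a red long ear ends there, and a position of $J_1$ is \emph{good} if a blue long ear ends there. The other positions of $J_0\cup J_1$ are \emph{bad}.

A position $y$ is good with probability $\rho(y)$, and $J_0\cup J_1$ is a union of $13$ intervals of $u$ positions. By~\eqref{eq:dense}, we can fix a coloring with fewer than $2u$ bad positions.

For a good position $y$, let $e(y)$ be a long ear of the required color that ends in $y$ and has maximum span $\beta(y)$. Denote its first vertex by
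\[
\phi(y)=\begin{cases}y+\beta(y)&\text{if }y\in J_0,\\ y+\beta(y)-L&\text{if }y\in J_1.\end{cases}
\]

Suppose that some good $y\in J_0$ and $y'\in J_1$ satisfy $\phi(y)<y'$ and $\phi(y')<y$. Then $e(y)$ and $e(y')$ are as required. They are independent because their colors differ. Their ends are in the stated ranges because $\phi(y)\ge z+k-u$ and $\phi(y')\ge z+2k-2u-L>z-8u$. We therefore assume, for a contradiction, that
\begin{equation}\label{eq:noswitch}
\phi(y)\ge y'\quad\text{or}\quad\phi(y')\ge y\qquad\text{for all good }y\in J_0,\ y'\in J_1 .
\end{equation}
We will build a cycle that alternates between $J_0$ and $J_1$ and picks up too many vertices.

\smallskip\noindent\emph{An alternating sequence.}
Let $y_0$ be the first position from $z$ onwards that is not bad. Given a good position $y_i\in J_{i\bmod2}$, put $x_i=\phi(y_i)$, and let $y_{i+1}$ be the first position after $x_i$ that is not a bad position of $J_{(i+1)\bmod2}$. Let $g_i$ be the number of bad positions passed over in the search for $y_i$. Stop at the first odd index $N$ with $y_N\ge y_1+3u$.

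We check by induction that every $y_i$ lies in $J_{i\bmod2}$, and so is good. Whenever $y_i$ and $y_{i+1}$ are good, \eqref{eq:noswitch} and $x_i<y_{i+1}$ give
\begin{equation}\label{eq:order}
y_i\le x_{i+1}<y_{i+2}.
\end{equation}
Hence no bad position is passed over twice, and the $g_i$ sum to less than $2u$. Also, no $y_i$ lies to the left of its interval, by~\eqref{eq:order} and $y_1>x_0\ge z+k-u$.

For the right ends, the bounds on spans and $L>2k-u$ give
\[
y_{i+1}\le y_i+k+g_{i+1}\ \ (i\text{ even}),\qquad
y_{i+1}\le y_i-k+u+g_{i+1}\ \ (i\text{ odd}).
\]
So $y_0=z+g_0$ and $y_1\le z+k+g_0+g_1$. For odd $i$ with $y_i<y_1+3u$, it follows that $y_{i+1}<z+6u$ and $y_{i+2}<z+k+6u$. This completes the induction. By~\eqref{eq:order} the odd-indexed terms increase strictly, so $N$ exists.

\smallskip\noindent\emph{The ears $e_i=e(y_i)$ are independent.}
Ears whose indices have different parity have different colors. Let $i<i'$ have the same parity. Then $x_i<x_{i'}$ by~\eqref{eq:order}, and the part of $C$ from $y_i$ to $x_{i'}$ has length at most $k+7u\le L-2u$. If $e_i$ and $e_{i'}$ shared an internal vertex, Lemma~\ref{lem:merge} would give a back ear of the same color from $x_{i'}$ to $y_i$. Its span would exceed $\beta(y_i)$, contrary to the choice of $e_i$.

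\smallskip\noindent\emph{The cycles.}
For odd $M\le N$, let $Z_M$ be the closed walk
\[
C[y_0,x_1],\ e_1,\ C[y_1,x_2],\ e_2,\ \dots,\ C[y_{M-1},x_M],\ e_M,\ C[y_M,y_0+L].
\]
By~\eqref{eq:order}, the pieces starting at even-indexed terms are disjoint parts of $C[y_0,x_M]$. The other pieces are disjoint parts of $C[y_1,y_0+L]$. Since $x_M<z+7u<y_1$, the walk $Z_M$ is a cycle. Summing the lengths of its pieces gives
\[
|Z_M|=\sum_{i=1}^M\gamma(e_i)-\frac{M-1}{2}\,L .
\]
Thus $|Z_1|<k$ and $|Z_{M+2}|-|Z_M|<2k-L<u$. As $k+u\le L$, induction and~\eqref{eq:gap} show that $|Z_M|<k$ for all odd $M\le N$.

On the other hand, $Z_N$ contains all of $C[y_0,x_N]$ and $C[y_1,y_0+L-1]$, except for fewer than $2u$ bad positions. Therefore
\[
|Z_N|>(x_N+L-y_1)-2u=\beta(y_N)+(y_N-y_1)-2u\ge k,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Lemma~\ref{lem:short} gives the bound on $L$. Apply Lemma~\ref{lem:switch} with $z=c_1$ to obtain ears $e_1,e_3$, and with $z=c_2$ to obtain ears $e_2,e_4$. Write $e_i\colon x_i\to y_i$ and extend the indices with period four. For all $i$,
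\[
|y_i-c_i|<8u,\qquad|x_i-c_{i+2}|<8u,\qquad y_{i+1}\le x_i<y_{i+2}.
\]

The ears $e_i$ and $e_{i+2}$ are independent by construction. Each difference $c_{i+1}-c_i$ is within $7u$ of $k/2$. So $x_{i+1}-y_i$ is within $23u$ of $L-k/2$, and hence lies in $[k,L-2u]$. By Lemma~\ref{lem:merge}, $e_i$ and $e_{i+1}$ are independent too. Let $S$ be the set of internal vertices of the four ears. Then $|S|\le4u$.

Suppose that $G-S$ has an ear $f$ of length at most $8u$ from $T_1\cup T_3$ to $T_2\cup T_4$. Its ends lie in consecutive sectors, say at positions $y\in T_i$ and $x\in T_{i+1}$. Since $c_{i+2}-c_i\in\{k,L-k\}$, we have
\[
16u\le x-y\le k-10u .
\]

If $f$ leads from $y$ to $x$, then its span $L-(x-y)$ exceeds $k$, so $f$ is slow. Its length is then at least $16u$, which is impossible.

So $f$ leads from $x$ to $y$, and $16u\le\gamma(f)\le k-2u$. Replace $e_i$ by $f$. The four ears remain independent, because $f$ avoids $S$. They still satisfy the order condition of Lemma~\ref{lem:zigzag}, because
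\[
x_{i-2}<y\le x_{i-1}\qquad\text{and}\qquad y_{i+1}\le x<y_{i+2}.
\]
The resulting cycle has length greater than $3(k-u)+16u-L>k$ and less than $4k-2u-L<L$. This contradicts~\eqref{eq:gap}, so (b) holds.
\end{proof}

\section{Discussion}\label{sec:discussion}

We used coloring guides derived from distances to go below $4^k$ for two problems on digraphs. For \textsc{Exact Detour} we reached the base $2$ of the $k$-path sieve up to an arbitrarily small $\eps$. We do not know whether the $\eps$ can be removed.

For \textsc{Long Directed Cycle} our base is still far from $2$, and the polynomial factor in Lemma~\ref{lem:B} is large. The algorithm is also randomized: Lemma~\ref{lem:A} relies on an event that may depend on many vertices outside the cycle, so universal sets do not derandomize it directly.

Finally, Proposition~\ref{prop:structure} uses the absence of all cycles of intermediate length, not only of those through a given arc. Our proof therefore does not cover the path version of the problem. Can one decide in time $\OO^*((4-\eps)^k)$, for some $\eps>0$, whether a digraph has an $(s,t)$-path of length at least $k$?

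\end{document}
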